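# The Weak Reflection Principle does not imply Axiom R

Claude

*Autonomous unpublished manuscript*

**Abstract.** From two supercompact cardinals we force a model of GCH in which the Weak Reflection Principle holds at every cardinal and Fleissner's Axiom R fails. This answers questions of Beaudoin, Krueger and Cox. We prove in ZFC that Axiom R is equivalent to internal stationary reflection, which refutes a conjecture of Cox. We also prove that WRP(ω₃) implies RP(ω₂).

## 1. Introduction

Write $[H]^\omega$ for the set of countable subsets of $H$. A set $S\subseteq[H]^\omega$ *reflects to* $X$ if $\omega_1\subseteq X\subseteq H$, $|X|=\omega_1$, and $S\cap[X]^\omega$ is stationary in $[X]^\omega$.

- $\mathrm{WRP}(\theta)$ says that every stationary $S\subseteq[\theta]^\omega$ reflects. The *Weak Reflection Principle* WRP asserts this for all $\theta\ge\omega_2$.
- $\mathrm{RP}(\theta)$ also requires $\operatorname{cf}(\operatorname{otp}X)=\omega_1$. RP asserts this for all regular $\theta\ge\omega_2$.
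- *Axiom R* says that, for $\theta\ge\omega_2$, the set $X$ can be found in any prescribed cofinal family $\mathcal T\subseteq[\theta]^{\omega_1}$ that is closed under increasing $\omega_1$-unions.

A set $W$ of size $\omega_1$ is *internally unbounded* (IU), *internally stationary* (IS) or *internally club* (IC) if $W\cap[W]^\omega$ is cofinal, is stationary, or contains a club in $[W]^\omega$, respectively [8]. IA denotes the internally approachable sets. The principle $\mathrm{RP}_\Gamma$ says that for every regular $\theta\ge\omega_2$, every stationary $S\subseteq[H_\theta]^\omega$ reflects to some $W\in\Gamma$. The principle $\mathrm{RP}_{\rm internal}$ of Fuchino and Usuba [9] requires $S\cap W\cap[W]^\omega$ to be stationary in $[W]^\omega$. Thus

$$\mathrm{RP}_{\rm IA}\Rightarrow\mathrm{RP}_{\rm IC}\Rightarrow\mathrm{RP}_{\rm internal}\Rightarrow\mathrm{RP}_{\rm IS}\Rightarrow\mathrm{RP}_{\rm IU}\Rightarrow\mathrm{WRP}.\tag{$*$}$$

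### Previous results

Krueger [13] separated $\mathrm{RP}_{\rm IS}$ from $\mathrm{RP}_{\rm IC}$. Cox [2] showed that the first two implications in $(*)$ are strict. Axiom R is known to be equivalent to $\mathrm{RP}_{\rm IU}$, and under CH also to $\mathrm{RP}_{\rm internal}$ [9].

At the single cardinal $\omega_2$, Krueger [14] showed that $\mathrm{WRP}(\omega_2)$ does not imply $\mathrm{RP}(\omega_2)$. König, Larson and Yoshinobu [11] showed that it does if $2^{\omega_1}=\omega_2$.

The reversibility of the last three implications in $(*)$ remained open. Beaudoin [1] asked whether WRP implies Axiom R. Krueger [13] asked whether it implies $\mathrm{RP}_{\rm IS}$, and Cox whether it implies $\mathrm{RP}_{\rm internal}$; see the problem list in [3] and [4, §6]. Cox [2, §7] conjectured that the third and fourth implications are strict.

### New results

**Theorem A.** Assume GCH and that there are two supercompact cardinals. Then some forcing extension satisfies:

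1. GCH and RP, and hence WRP;
2. there is a stationary $S^*\subseteq[\omega_4]^\omega$ such that, whenever $S^*$ reflects to $X$, the set $X\cap\omega_2$ is an ordinal of cofinality $\omega$.

In this extension Axiom R, $\mathrm{RP}_{\rm IU}$ and $\mathrm{RP}(\aleph_{\omega_2})$ fail.

Call a set $X$ of ordinals *$\omega$-closed* if $\sup a\in X$ for every nonempty countable $a\subseteq X$.

**Theorem B (ZFC).** The following are equivalent:

1. $\mathrm{RP}_{\rm internal}$;
2. $\mathrm{RP}_{\rm IS}$;
3. $\mathrm{RP}_{\rm IU}$;
4. Axiom R;
5. for every regular $\theta\ge\omega_2$, every stationary subset of $[\theta]^\omega$ reflects to an $\omega$-closed set.

These two theorems decide all the remaining implications in $(*)$. The next theorem shows that the set in Theorem A cannot live on $\omega_2$, and that Krueger's local separation cannot be made global.

**Theorem C (ZFC).** $\mathrm{WRP}(\omega_3)$ implies $\mathrm{RP}(\omega_2)$.

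We do not decide whether WRP implies $\mathrm{RP}(\theta)$ for regular $\theta\ge\omega_3$.

### Method

We start from the device that Jakob and Levine [10], following Krueger [12], use to separate IC from IA. They collapse by shooting a continuous chain through a prescribed family, and the family determines what kind of model results. The chain poset need not be closed. Closure is recovered by treating it together with a preparatory forcing and steering limit stages into the family. Their family is the ground model sets. Ours consists of generically designated *markers* together with the stationary set to be reflected (Lemma 8). We use Lévy collapses in place of their Mitchell forcing.

The main new step is that such a chain can capture a stationary set of self-generic models while the supremum of its intersection with $\omega_2$ stays constant (Lemmas 4 and 9).

Antichain catching comes from [7]; for self-generic models see [5]. Adding a nonreflecting object while keeping part of a forcing axiom follows [15, 2]. The closed games are variants of Veličković's [16].

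### Conventions

Every club in $[H]^\omega$ contains all countable sets closed under some $F:[H]^{<\omega}\to H$. We write $\operatorname{cl}_F$ for closure under $F$. Lifts and projections of stationary sets are stationary. If all members of $S$ are closed under a function, or are elementary in a structure, then so is every set to which $S$ reflects.

A *filtration* of $X$ is a continuous increasing $\omega_1$-sequence of countable sets with union $X$. A poset is *$\omega_2$-closed* if descending sequences of length $<\omega_2$ have lower bounds. The letter $\Theta$ denotes a sufficiently large regular cardinal. Put
$$\delta(x)=\sup(x\cap\omega_2),\qquad E=\{\delta<\omega_2:\operatorname{cf}\delta=\omega\}.$$

## 2. Proof of Theorem B

The implications (1)⇒(2)⇒(3) are immediate.

For the known implication (3)⇒(4), let $S\subseteq[\theta]^\omega$ and $\mathcal T$ be given. Reflect a lift of $S$ to an IU model $W\prec H_\Theta$ with $\theta,\mathcal T\in W$. Members of $\mathcal T\cap W$ are subsets of $W$. Since $W$ is IU, any countably many of them and any point of $W\cap\theta$ are covered by one member of $\mathcal T\cap W$. So $W\cap\theta$ is an increasing $\omega_1$-union from $\mathcal T$, and belongs to $\mathcal T$.

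For (4)⇒(5), the $\omega$-closed members of $[\theta]^{\omega_1}$ form a cofinal family closed under increasing $\omega_1$-unions.

Assume (5), and let $S\subseteq[H_\mu]^\omega$ be stationary, with $\mu\ge\omega_2$ regular. Fix a bijection $e:\nu\to H_\mu$ that is the identity on $\omega_1$. Let $S_0=\{s\in[\nu]^\omega:e[s]\in S\}$. Each $e[s]$ is an element of $H_\mu$, so we can define $c(s)<\nu$ by $e(c(s))=e[s]$.

Take a regular $\theta>\nu^\omega$ and a function $h:\theta\to\nu$ that takes each value on a stationary set of ordinals of cofinality $\omega$. Put
$$S_1=\{x\in[\theta]^\omega: x\cap\nu\in S_0\text{ and }h(\sup x)=c(x\cap\nu)\}.$$

We show that $S_1$ is stationary. Fix $F:[\theta]^{<\omega}\to\theta$. For $s\in S_0$ consider the game of length $\omega$ in which I plays $\alpha_n<\theta$ and II answers with $\beta_n\in(\alpha_n,\theta)$. Player II wins if
$$\operatorname{cl}_F(s\cup\{\beta_n:n<\omega\})\cap\nu=s.$$
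The game is closed for II, so it is determined.

Suppose I has a winning strategy for every $s\in S_0$. Since $|S_0|<\theta$, one sequence $\langle\beta_n\rangle$ is a legal reply to all these strategies. For this sequence the displayed equation holds for club many $s$, and hence for some $s\in S_0$. This is a contradiction.

So II has a winning strategy for some $s\in S_0$. Choose $\beta>\nu$ of cofinality $\omega$, closed under $F$ and this strategy, with $h(\beta)=c(s)$. Let I play cofinally in $\beta$. Then $\operatorname{cl}_F(s\cup\{\beta_n:n<\omega\})\in S_1$, as required.

By (5), $S_1$ reflects to an $\omega$-closed $X$, which we may take closed under $h$. Let $W=e[X\cap\nu]$. If $x\in S_1\cap[X]^\omega$, then $\sup x\in X$, so $c(x\cap\nu)\in X$. Hence $e[x\cap\nu]\in S\cap W$. These sets form a stationary subset of $[W]^\omega$, which proves (1). ∎

## 3. Self-generic models

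This section derives consequences of the following principle, which will hold in our model.

> **(R)** If $\omega_2\subseteq H$ and $Z\subseteq[H]^\omega$ is stationary, then there is $u:\omega_2\to H$ such that, for stationarily many $\eta\in E$, some $z\in Z$ satisfies $\delta(z)=\eta$ and $z\subseteq u[\eta]$.

A family $\mathcal D$ of stationary subsets of $E$ is *dense* if every stationary subset of $E$ contains a member of $\mathcal D$. A countable model $M$ is *self-generic* if for every dense $\mathcal D\in M$ there is $T\in\mathcal D\cap M$ with $\delta(M)\in T$.

Fix a regular $\theta\ge\omega_4$ and let $H=V_{\theta+\omega}$. Let $\mathcal M$ be the set of countable elementary submodels of $(H,\in)$, and let
$$\mathcal M_\delta=\{x\in\mathcal M:\delta(x)=\delta\}.$$
Both families are closed under increasing countable unions. Every $x\in\mathcal M$ contains $\theta$ and each $V_{\theta+n}$, since these are definable in $H$. For $a\in H$ let
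$$x[a]=\{f(a):f\in x\text{ is a function with }a\in\operatorname{dom}f\}.$$

**Lemma 1.**

(a) A set $Z\subseteq\mathcal M$ is stationary in $[H]^\omega$ if and only if it is cofinal under inclusion.

(b) If $x\in\mathcal M$ and $a\in H$, then $x\cup\{a\}\subseteq x[a]\in\mathcal M$.

*Proof.* (a) Stationary sets are cofinal. Conversely, given $F:[H]^{<\omega}\to H$, each $F\cap V_{\theta+n}$ belongs to $H$. Any $x\in\mathcal M$ containing these countably many sets is closed under $F$.

(b) Constant and identity functions on a suitable $V_{\theta+n}$ give the inclusion. Suppose $H\models\exists v\,\varphi(v,f_1(a),\dots,f_k(a))$, with $f_i\in x$ and with a witness in $V_{\theta+m}$. In $H$ there is a function on $\bigcap_i\operatorname{dom}f_i$ that chooses a witness in $V_{\theta+m}$ whenever one exists. By elementarity there is such a function in $x$. Now apply the Tarski–Vaught test. ∎

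Part (a) is the reason for using a rank of cofinality $\omega$. It is the familiar coding of an algebra by countably many bounded pieces, as in Shelah's black boxes.

**Lemma 2.** Assume (R), and let $x\in\mathcal M_\delta$.

(a) If $\mathcal D\in x$ is dense, there is $T\in\mathcal D$ with $\delta\in T$ and $x[T]\in\mathcal M_\delta$.

(b) If $\nu\in x$ is regular and $\nu>\omega_2$, then $x[\gamma]\in\mathcal M_\delta$ for unboundedly many $\gamma<\nu$.

(c) $x[\xi]\in\mathcal M_\delta$ for all $\xi<\omega_1$.

*Proof.* Part (c) holds because every function $\omega_1\to\omega_2$ in $x$ has a bound in $x$.

For (a) let $A=\mathcal D$, and for (b) let $A=\nu$. Put $U=\omega_2\cup{}^A\omega_2$, so $U\in x$. Call $a\in A$ *safe* for $z\in[U]^\omega$ if $f(a)<\delta(z)$ for all $f\in z\cap{}^A\omega_2$. If $a$ is safe for $x\cap U$, then $x[a]\in\mathcal M_\delta$.

In case (a), let $Z$ be the set of $z$ that have no safe $T$ with $\delta(z)\in T$. In case (b), let $Z$ be the set of $z$ whose safe ordinals are bounded in $\nu$. It suffices to show that $Z$ is nonstationary. Then $x$ contains a club disjoint from $Z$, and so $x\cap U\notin Z$.

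Suppose $Z$ is stationary. By (R) there are $u:\omega_2\to U$, a stationary $T_0\subseteq E$, and sets $z_\eta\in Z$ for $\eta\in T_0$, with $\delta(z_\eta)=\eta$ and $z_\eta\subseteq u[\eta]$. For each $a\in A$, the set $C_a$ of $\eta$ such that $f(a)<\eta$ for all $f\in u[\eta]\cap{}^A\omega_2$ is a club. If $\eta\in T_0\cap C_a$, then $a$ is safe for $z_\eta$.

In case (a), take $T\in\mathcal D$ with $T\subseteq T_0$, and take $\eta\in T\cap C_T$. In case (b), take $a<\nu$ above the safe ordinals of all the $z_\eta$, and take $\eta\in T_0\cap C_a$. Either choice gives a contradiction. ∎

**Lemma 3.** Assume (R). Let $h:\omega_3\to\omega_1$ take each value on a stationary set of ordinals of cofinality $\omega$. Then stationarily many $x\in\mathcal M$ are self-generic and satisfy $x\cap\omega_1\le h(\sup(x\cap\omega_3))$.

*Proof.* By Lemma 1(a), it suffices to find such an $x$ containing a given $x_*\in\mathcal M$. Let $\delta=\delta(x_*)$. By Lemma 2(a) and bookkeeping of length $\omega$, every member of $\mathcal M_\delta$ has a self-generic extension in $\mathcal M_\delta$.

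For $\xi<\omega_1$ consider the following game. Player I plays $\alpha_n<\omega_3$. Player II plays self-generic $x_n\in\mathcal M_\delta$ with $x_*\subseteq x_0\subseteq x_1\subseteq\cdots$ and $\sup(x_n\cap\omega_3)>\alpha_n$. By Lemma 2(b), II always has a legal move. She wins if $x_n\cap\omega_1\le\xi$ for all $n$. The game is closed for II.

If I had a winning strategy for every $\xi$, then II could answer all $\omega_1$ strategies with one sequence $\langle x_n\rangle$. That sequence wins for $\xi=\sup_n(x_n\cap\omega_1)$, a contradiction. So II has a winning strategy for some $\xi$.

Choose $\beta<\omega_3$ of cofinality $\omega$ with $h(\beta)=\xi$, such that the strategy answers moves below $\beta$ with models whose supremum in $\omega_3$ is below $\beta$. Let I play cofinally in $\beta$, and take $x=\bigcup_nx_n$. ∎

The next lemma replaces a superset of a self-generic model by a subset of it.

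**Lemma 4.** Assume (R). Let $M\prec H_\Theta$ be countable and self-generic, let $\delta=\delta(M)$, and let $H,Z\in M$ with $Z\subseteq\mathcal M$. Suppose some $z\in Z\cap\mathcal M_\delta$ contains $M\cap H$ as a subset. Then there is a function $f\in M$ such that
$$f(\delta)\in Z\cap\mathcal M_\delta\quad\text{and}\quad f(\delta)\subseteq M.$$

*Proof.* For $T\subseteq E$ put $Z_T=\{y\in Z:\delta(y)\in T\}$. Let $\mathcal D$ consist of the stationary $T\subseteq E$ satisfying one of the following:

(i) $Z_T$ is nonstationary.

(ii) There are $u:\omega_2\to H$ and $f:T\to Z$ with $\delta(f(\eta))=\eta$ and $f(\eta)\subseteq u[\eta]$ for all $\eta\in T$.

By (R), $\mathcal D$ is dense. It belongs to $M$, so there is $T\in\mathcal D\cap M$ with $\delta\in T$.

If (i) held, then by Lemma 1(a) some countable $c\subseteq H$ would be contained in no member of $Z_T$. We could choose $c\in M$. But then $c\subseteq M\cap H\subseteq z\in Z_T$. So (ii) holds, with witnesses $u,f\in M$.

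In $M$ choose regressive functions $r_n$ on $T$ with $f(\eta)=\{u(r_n(\eta)):n<\omega\}$. Fix $n$. Consider the stationary subsets of $E$ that are either disjoint from $T$, or contained in $T$ with $r_n$ constant on them. By Fodor's lemma they form a dense family, and this family is in $M$. So $\delta$ belongs to such a set $T'\in M$. Since $\delta\in T$, the function $r_n$ is constant on $T'$, and therefore $r_n(\delta)\in M$. Hence $f(\delta)\subseteq M$. ∎

## 4. The model

The axiom $\mathrm{MA}^+(\sigma\text{-closed})$ says the following. Given a $\sigma$-closed poset, $\omega_1$ dense sets, and a name $\dot I$ for a stationary subset of $\omega_1$, there is a filter meeting the dense sets such that
$$\{i:\text{some condition in the filter forces }i\in\dot I\}$$
is stationary. We use two standard facts.

- If $\kappa$ is supercompact, then $\mathrm{Col}(\omega_1,{<}\kappa)$ forces $\mathrm{MA}^+(\sigma\text{-closed})$ [7].
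- *Absorption* [6, §14]. If $\mu$ is inaccessible, $\kappa<\mu$, and $\mathbb P$ is $\omega_2$-closed of size $<\mu$, then $\mathrm{Col}(\omega_2,[\kappa,\mu))$ is forcing equivalent to $\mathbb P\times\mathrm{Col}(\omega_2,{<}\mu)$.

Assume GCH, and let $\kappa_0<\kappa_1$ be supercompact. Let $V_0$ be an extension by $\mathrm{Col}(\omega_1,{<}\kappa_0)$. There $\kappa_1$ is still supercompact. Let $V_1=V_0[G]$ be an extension by $\mathrm{Col}(\omega_2,{<}\kappa_1)$. Then $V_1$ satisfies GCH and $\kappa_1=\omega_3$.

The model $V_1$ also satisfies $\mathrm{MA}^+(\sigma\text{-closed})$, by the usual argument. In $V_0$, apply the axiom to $\mathrm{Col}(\omega_2,{<}\kappa_1)*\dot{\mathbb P}$ below any given condition. Shrink the filter to a directed set of size $\omega_1$ with the same properties. A lower bound of its first coordinates forces that the second coordinates generate the required filter.

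### The preparatory forcing

Work in $V_1$ and put $\lambda=\omega_4$. Fix a bijection $e:\lambda\to H_\lambda$ and a function $h$ as in Lemma 3. Call $s\in[\lambda]^\omega$ *good* if

- $e[s]\prec H_\lambda$ and $e[s]\cap\lambda=s$;
- $e[s]$ is self-generic;
- $s\cap\omega_1\le h(\sup(s\cap\omega_3))$.

Since $2^{\omega_2}=\omega_3$, every dense family belongs to $H_\lambda$. So whether a model $M$ is self-generic depends only on $M\cap H_\lambda$.

Consider sequences $p=\langle(x_\beta,\varepsilon_\beta):\beta<\ell(p)\rangle$ with $\ell(p)<\lambda$, $x_\beta\in[\beta]^\omega$ and $\varepsilon_\beta\in\{0,1\}$. We require that if $\varepsilon_\beta=1$, then $x_\beta$ is good and $\sup x_\beta=\beta$. Put $S_p=\{x_\beta:\varepsilon_\beta=1\}$.

A set $W\subseteq\ell(p)$ is *forbidden for* $p$ if

- $S_p$ reflects to $W$;
- $W$ is $\omega$-closed;
- $x_\beta\subseteq W$ for all $\beta\in W$.

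Let $\mathbb S$ consist of the sequences with no forbidden set, ordered by end-extension.

Let $g$ be $\mathbb S$-generic over $V_1$. Our model is $V_2=V_1[g]$. In it, let $S=\bigcup_{p\in g}S_p$. A *marker* is a set $x_\beta$ of the generic sequence with $\varepsilon_\beta=0$ and $\sup x_\beta=\beta$. No marker belongs to $S$.

**Lemma 5.**

(a) Suppose all proper initial segments of $p$ are conditions. If $W$ is forbidden for $p$, then $\sup W=\ell(p)$, this ordinal has cofinality $\omega_1$, and $\{\beta:\varepsilon_\beta=1\}$ is stationary in it.

(b) The generic sequence has length $\lambda$. The poset $\mathbb S$ adds no sequences of ordinals of length $<\lambda$, and it preserves cofinalities and GCH.

(c) Let $A\in V_1$ be stationary in $[\lambda]^\omega$. In $V_2$, the markers in $A$ form a stationary set. If $A$ consists of good sets, then $A\cap S$ is also stationary.

*Proof.* (a) The supremum function is injective on $S_p$. If $W$ had a countable cofinal subset, this function would be constant on a club in $[W]^\omega$, and $S_p$ would not reflect to $W$. So $W$ has no maximum and $\operatorname{cf}(\sup W)=\omega_1$. Then $W$ is forbidden for $p\restriction\sup W$, which gives $\sup W=\ell(p)$. The suprema of the members of $S_p\cap[W]^\omega$ form a stationary subset of $\sup W$.

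(b) By (a), a condition can be padded to any length below $\lambda$ with entries $(\emptyset,0)$. Suppose we build a descending sequence $\langle p_\xi\rangle$, taking unions at limits and making $p_{\xi+1}$ extend $p_\xi{}^\frown(\emptyset,0)$. At each limit below $\lambda$, the earlier lengths form a club on which $\varepsilon=0$. So the union is a condition by (a). This proves distributivity. The rest follows from $|\mathbb S|=\lambda$.

(c) Let $p_0$ force $\dot F:[\lambda]^{<\omega}\to\lambda$. Build $\langle p_\xi:\xi<\lambda\rangle$ as in (b), with $p_{\xi+1}$ deciding $\dot F\restriction[\xi]^{<\omega}$. Let $F\in V_1$ collect these decisions. Club many $\beta$ satisfy $\ell(p_\beta)=\beta$. Choose $s\in A$ closed under $F$, with no maximum, whose supremum is such a $\beta$. Then $p_\beta{}^\frown(s,0)$ forces that $s$ is a marker closed under $\dot F$. If $s$ is good, then $p_\beta{}^\frown(s,1)$ forces that $s$ is a member of $S$ closed under $\dot F$. ∎

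**Lemma 6.** (R) holds in $V_2$.

*Proof.* By lifting, it suffices to treat a stationary $Z\subseteq[\theta]^\omega$ with $\theta\ge\lambda$ regular.

In $V_2$, let $\mathbb K$ consist of the pairs $(c,f)$ such that

- $c\subseteq\lambda$ is closed, has a maximum, and has size at most $\omega_1$;
- $f$ is a partial function from $\max c$ to $\omega_1$, of size at most $\omega_1$;
- if $\beta$ is a limit point of $c$ and $\varepsilon_\beta=1$, then $f[x_\beta]\not\subseteq x_\beta$.

A stronger condition end-extends $c$ and extends $f$.

*Step 1: $\mathbb S*\dot{\mathbb K}$ has a dense $\omega_2$-closed subset.*

Take the conditions $(p,(c,f))$ with $(c,f)\in V_1$ and $\ell(p)=\max c+1$. They are dense: decide $(c,f)$, lengthen $p$, and add a new top point to $c$.

Let $p,c,f$ be the unions along a descending sequence of such conditions, of length $<\omega_2$. If $c$ has a maximum, these unions form a lower bound. Otherwise let $\rho=\sup c=\ell(p)$. Suppose $W$ is forbidden for $p$. Then $\sup W=\rho$ and $\operatorname{cf}\rho=\omega_1$. Since $\omega_1\subseteq W$, club many $w\in[W]^\omega$ satisfy $f[w]\subseteq w$ and have a limit point of $c$ as supremum. No such $w$ is in $S_p$, a contradiction. So $p$ is a condition, and $(p^\frown(\emptyset,0),(c\cup\{\rho\},f))$ is a lower bound.

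*Step 2: a generic witness for (R).*

In $V_0$ choose a $\chi$-supercompactness embedding $k:V_0\to V_0'$ with critical point $\kappa_1$, where $\chi$ is much larger than $\theta$. Let $\mathbb L=\mathrm{Col}(\omega_2,{<}k(\kappa_1))$. By Step 1, forcing with $\mathbb K\times\mathbb L$ over $V_2$ adds no $\omega_1$-sequences of ordinals. Let $\dot u$ name the surjection $\omega_2\to\theta$ added by $\mathbb L$. We claim that $\mathbb K\times\mathbb L$ forces
$$T=\{\eta\in E:\exists z\in Z\ (\delta(z)=\eta\text{ and }z\subseteq\dot u[\eta])\}$$
to be stationary.

Work in $V_2$. Fix a condition $r=((c_0,f_0),l_0)$ and a name $\dot C$ for a club in $\omega_2$. Take a countable $M\prec H_\Theta$ containing all relevant objects, with $z=M\cap\theta\in Z$. Let
$$M^+=\{F(\xi):F\in M\text{ is a function on }\omega_1,\ \xi<\omega_1\}.$$
Then $M\cup\omega_1\subseteq M^+\prec H_\Theta$. The models $M$ and $M^+$ have the same supremum $\delta$ in $\omega_2$ and the same supremum $\beta$ in $\lambda$.

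If $\varepsilon_\beta=1$, fix $\alpha\in x_\beta$ above $\max c_0$, and fix $\xi\in\omega_1\setminus x_\beta$. If moreover $\alpha\in M^+$, first extend $r$ within $M^+$ by adding $\alpha+1$ to $c_0$ and $(\alpha,\xi)$ to $f_0$.

Now build a descending $\omega$-sequence of conditions in $M^+$ meeting every dense set in $M$. Let $c,f$ be the unions of its $\mathbb K$-coordinates. Then $\sup c=\beta$ and $\operatorname{dom}f\subseteq M^+$. If $\varepsilon_\beta=1$ and $\alpha\notin M^+$, add $(\alpha,\xi)$ to $f$ now.

In all cases $(c\cup\{\beta\},f)\in\mathbb K$. Together with a lower bound in $\mathbb L$, it bounds the sequence. Values of names in $M$ that are decided by conditions in $M^+$ lie in $M^+$. So this bound forces $\delta\in\dot C$ and $z\subseteq\dot u[\delta]$. This proves the claim.

*Step 3: lifting $k$.*

Let $K\times L$ be $\mathbb K\times\mathbb L$-generic over $V_2$. By Step 1 and absorption in $V_0'[G]$, the embedding lifts to
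$$k:V_1\to V_1'=V_0'[G][g][K][L].$$
By the closure of $V_0'$, the model $V_1'$ contains $Z$, $k\restriction\theta$ and $k\restriction\mathbb S$.

The sequence $p^*=\bigcup k[g]\in V_1'$ has length $\sup k[\lambda]<k(\lambda)$. This length has cofinality $\omega_2$ in $V_1'$. All proper initial segments of $p^*$ are in $k(\mathbb S)$, so $p^*\in k(\mathbb S)$ by Lemma 5(a). Forcing below $p^*$, we lift again to $k:V_2\to V_2'$.

The set $T$ belongs to $V_1'$ and is stationary there by Step 2. It remains stationary in $V_2'$, which has the same subsets of $\omega_2$. For $z\in Z$ we have $k[z]=k(z)\in k(Z)$ and $\delta(k(z))=\delta(z)$. Hence $k\circ u$ witnesses (R) for $k(Z)$ in $V_2'$. By elementarity, (R) holds for $Z$ in $V_2$. ∎

**Lemma 7.** Clause (2) of Theorem A holds in $V_2$.

*Proof.* The models $V_1$ and $V_2$ have the same $H_\lambda$, and hence the same good sets. Apply Lemma 3 in $V_2$ with $\theta=\lambda$. If $x$ is one of the resulting models and $e\in x$, then $x\cap\lambda$ is good. So the good sets are stationary in $V_2$, and hence in $V_1$. By Lemma 5(c), $S$ is stationary in $V_2$. Therefore so is
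$$S^*=\{s\in S:x_\beta\subseteq s\text{ for all }\beta\in s\}.$$

Suppose $S^*$ reflects to $X$. Then $e[X]\prec H_\lambda$ and $e[X]\cap\lambda=X$. Since $\omega_1\subseteq X$, the set $X\cap\omega_2$ is a limit ordinal.

As in Lemma 5(a), $X$ has cofinality $\omega_1$. So does $X\cap\omega_3$. Otherwise $\sup(s\cap\omega_3)$ would be constant on a club in $[X]^\omega$, and goodness would bound $s\cap\omega_1$ on a stationary set.

Suppose that $X\cap\omega_2$ also has cofinality $\omega_1$. We show that $X$ is $\omega$-closed. If not, let $\beta\notin X$ be the supremum of a countable subset of $X$, and let $\gamma=\min(X\setminus\beta)$. Then $\gamma$ is a limit ordinal and $\sup(X\cap\gamma)=\beta<\gamma$. By elementarity and $\omega_1\subseteq X$, we get $\operatorname{cf}\gamma\in\{\omega_2,\omega_3\}$. Also by elementarity, $X\cap\gamma$ has the same cofinality as $X\cap\operatorname{cf}\gamma$, namely $\omega_1$. This contradicts $\operatorname{cf}\beta=\omega$.

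Thus $X$ is forbidden for every sufficiently long $p\in g$, which is impossible. So $\operatorname{cf}(X\cap\omega_2)=\omega$. ∎

## 5. Every stationary set reflects

In $V_2$, fix a regular $\theta\ge\lambda$ and a stationary $A\subseteq[\theta]^\omega$. Define $H$, $\mathcal M$ and $\mathcal M_\delta$ as in Section 3. Write $x\lhd y$ if $x\subseteq y$ and $\sup(x\cap\nu)<\sup(y\cap\nu)$ for each $\nu\in\{\omega_1,\lambda,\theta\}$.

Let $\mathcal C$ be either $\mathcal M$ or a nonempty $\mathcal M_\delta$. By Lemma 2, every member of $\mathcal C$ has $\lhd$-extensions in $\mathcal C$ with arbitrarily large supremum in $\lambda$.

The poset $\mathbb Q(\mathcal C,A)$ consists of the empty sequence and all continuous $\lhd$-increasing sequences $\langle N_i:i\le\gamma\rangle$ from $\mathcal C$, with $\gamma<\omega_1$, such that for every limit $i\le\gamma$,
$$N_i\cap\theta\in A\quad\text{or}\quad N_i\cap\lambda\text{ is a marker}.$$
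It is ordered by end-extension. We write $\ell(q)$ for the length of $q$. The *trace* of a condition is $\langle y_i:i\le\gamma\rangle$, where $y_i=N_i\cap\theta$. Traces belong to $V_1$.

**Lemma 8.** Suppose $p_0\in\mathbb S$ forces that $\dot{\mathbb Q}$ is a poset of this form. Let $\mathbb D$ consist of the $(p,\dot q)\in\mathbb S*\dot{\mathbb Q}$ such that $p\le p_0$, the condition $p$ decides the trace of $\dot q$ to be some $\langle y_i:i\le\gamma\rangle$, and
$$\ell(p)=\sup(y_\gamma\cap\lambda)+1.$$
Then $\mathbb D$ is $\sigma$-closed and dense below $p_0$.

*Proof.* Suppose $(p_n,\dot q_n)$ is descending, $p_n$ decides the trace of $\dot q_n$, and the lengths of these traces strictly increase. Let $y$ be the union of all the sets in the traces. Suppose also that
$$\beta:=\sup(y\cap\lambda)=\sup_n\ell(p_n).$$
Then $\operatorname{cf}\beta=\omega$, so $p=(\bigcup_np_n)^\frown(y\cap\lambda,0)$ is a condition by Lemma 5(a). It makes $y\cap\lambda$ a marker. Hence it forces that $\bigcup_n\dot q_n$, followed by the union of its models, is a condition. This gives a lower bound in $\mathbb D$.

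A descending sequence in $\mathbb D$ is either eventually constant up to equivalence, or has a subsequence of this kind. So $\mathbb D$ is $\sigma$-closed.

For density, build such a sequence below a given condition by alternating two steps. First extend $\dot q$ by a model whose supremum in $\lambda$ exceeds $\ell(p)$. Then extend $p$ to decide the new trace and to have length above that supremum. ∎

By induction on $i<\omega_1$, the conditions in $\mathbb D$ with $\gamma>i$ are dense. It follows that in $V_2$ each $\mathbb Q(\mathcal C,A)$ preserves $\omega_1$ and adds a chain $\langle N_i:i<\omega_1\rangle$. Let $\dot I$ name $\{i:N_i\cap\theta\in A\}$.

**Lemma 9.** In $V_2$ the following hold.

(a) If $a\cap\lambda\in S$ for all $a\in A$, then for some $\delta$, some condition of $\mathbb Q(\mathcal M_\delta,A)$ forces that $\dot I$ is stationary.

(b) For arbitrary stationary $A$, some condition of $\mathbb Q(\mathcal M,A)$ forces that $\dot I$ is stationary.

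*Proof.* (a) Suppose not. For each $\eta$ with $\mathcal M_\eta\ne\emptyset$, put $\mathbb Q_\eta=\mathbb Q(\mathcal M_\eta,A)$. Choose a $\mathbb Q_\eta$-name $\dot C_\eta$ for a club in $\omega_1$ disjoint from $\dot I$.

Take a countable $M\prec H_\Theta$ containing $e$, $H$ and the sequence of all pairs $(\mathbb Q_\eta,\dot C_\eta)$, with $M\cap\theta\in A$. Since $M\cap\lambda$ is good, $M$ is self-generic. Put $\delta=\delta(M)$ and $N=M\cap H\in\mathcal M_\delta$. Enumerate $N=\{a_n:n<\omega\}$.

We construct functions $f_n\in M$ such that the conditions $q_n=f_n(\delta)$ descend in $\mathbb Q_\delta$ and all their models are subsets of $N$. Let $f_0$ be constantly the empty condition.

Given $f_n$, let $Z$ be the set of $z\in\mathcal M$ with the following properties, where $\eta=\delta(z)$:

- $a_n\in z$, and $f_n(\eta)$ is defined and belongs to $\mathbb Q_\eta$;
- $z$ is the last model of some $q\in\mathbb Q_\eta$ that properly extends $f_n(\eta)$ and forces $\dot C_\eta$ to meet the interval $[\ell(f_n(\eta)),\ell(q))$.

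Then $Z\in M$. Let $w\in M$ be a function choosing a witness $q$ for each $z\in Z$.

Some member of $Z\cap\mathcal M_\delta$ contains $N$ as a subset. To see this, append to $q_n$ a model $N'\in\mathcal M_\delta$ with $N\lhd N'$. Then extend to decide an element of $\dot C_\delta$ above $\ell(q_n)$, and lengthen the chain past that element. The last model of the resulting condition is as required.

Lemma 4 now gives $f\in M$ with $f(\delta)\in Z\cap\mathcal M_\delta$ and $f(\delta)\subseteq N$. Put $f_{n+1}=w\circ f$. This completes the recursion.

The chain $\bigcup_nq_n$ has some limit length $i$, and the union of its models is exactly $N$. Since $N\cap\theta\in A$, appending $N$ gives a condition. This condition forces $i\in\dot I$. It also forces $\dot C_\delta$ to be unbounded in $i$, so it forces $i\in\dot C_\delta$. This is a contradiction.

(b) Argue in the same way with a single poset and a single name $\dot C$. Now elementarity lets us choose each $q_n$ in $M$, so neither self-genericity nor Lemma 4 is needed. ∎

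### Proof of Theorem A

Work in $V_1$. Let $\theta\ge\lambda$ be regular, and let $p_0$ force that $\dot A\subseteq[\theta]^\omega$ is stationary. We find an extension of $p_0$ forcing that $\dot A$ reflects to a set of cofinality $\omega_1$.

After shrinking $\dot A$ and strengthening $p_0$, we may assume that $p_0$ forces one of the following.

- **Case 1.** Every $a\in\dot A$ has $a\cap\lambda\in\dot S$.
- **Case 2.** Every $a\in\dot A$ has $a\cap\lambda\notin\dot S$ and $a\cap\omega_1\notin B$, where $B\in V_1$ is a fixed stationary subset of $\omega_1$.

To obtain $B$, split $\omega_1$ into two stationary sets. One of them is avoided by a stationary part of $\dot A$.

Use the poset from Lemma 9(a) in Case 1, strengthening $p_0$ to decide $\delta$. Use the poset from Lemma 9(b) in Case 2. Let $\mathbb D$ be as in Lemma 8, and choose $r_0\in\mathbb D$ forcing that $\dot I$ is stationary.

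Write $\beta_i=\sup(y_i\cap\lambda)$. For $i<\omega_1$, let $D_i$ be the set of conditions in $\mathbb D$ with $\gamma>i$. In Case 2 we also require
$$x_{\beta_i}\cup\{\sup(y_i\cap\omega_2),\ \sup(y_i\cap\omega_3)\}\subseteq y_\gamma .$$
These sets are dense. For the extra requirement, use that $\mathcal M$ is cofinal in $[H]^\omega$.

Apply $\mathrm{MA}^+(\sigma\text{-closed})$ to $\mathbb D$ below $r_0$, the sets $D_i$, and the name $\dot I$. The resulting filter determines a continuous chain $\langle y_i:i<\omega_1\rangle$. Let $Y$ be its union, and let $p^*$ be the union of the $\mathbb S$-coordinates of the filter. Say that $i$ is *accepted* if a proper initial segment of $p^*$ forces $y_i\in\dot A$. Then:

1. $\omega_1\subseteq Y$, $|Y|=\omega_1$ and $\operatorname{cf}(\operatorname{otp}Y)=\omega_1$.
2. The sequence $\langle\beta_i\rangle$ is increasing, continuous and cofinal in $\ell(p^*)$.
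3. Stationarily many $i$ are accepted.
4. For each limit $i$, either $i$ is accepted or $p^*(\beta_i)=(y_i\cap\lambda,0)$.

It suffices to show that $p^*\in\mathbb S$. Then $p^*$ forces that $\dot A$ reflects to $Y$, because $\mathbb S$ adds no subsets of $\omega_1$.

Suppose $W$ is forbidden for $p^*$. By Lemma 5(a), $\sup W=\ell(p^*)$. Fix a filtration $\langle W_i\rangle$ of $W$. Fix a club $C$ of limit ordinals $i$ with $\sup W_i=\beta_i$ and $y_i\cap\omega_1=i$. The set
$$J=\{i\in C:W_i\in S_{p^*}\}$$
is stationary. For $i\in J$ we have $p^*(\beta_i)=(W_i,1)$, so $i$ is accepted by (4).

*Case 1.* For $i\in J$, the set $y_i\cap\lambda$ is forced into $\dot S$ and has supremum $\beta_i$. So it equals $W_i$. Hence $W=Y\cap\lambda$, and $W\cap\omega_2$ is a cofinal subset of $\delta$. Since $\operatorname{cf}\delta=\omega$, the set $W$ is not $\omega$-closed. This is a contradiction.

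*Case 2.* No $i\in B\cap C$ is accepted. For such $i$, (4) gives $x_{\beta_i}=y_i\cap\lambda$. Also $\beta_i=\sup W_i\in W$, because $W$ is $\omega$-closed. Since $W$ is forbidden, $y_i\cap\lambda=x_{\beta_i}\subseteq W$. Thus $Y\cap\lambda\subseteq W$.

Conversely, $W=\bigcup_{i\in J}x_{\beta_i}\subseteq Y$ by the choice of the sets $D_i$. So $W=Y\cap\lambda$, and $W_i=y_i\cap\lambda$ for club many $i$. Take such an $i$ in $J$. A proper initial segment of $p^*$ forces both $y_i\in\dot A$ and $y_i\cap\lambda\in\dot S$. This contradicts the case hypothesis.

Therefore $\mathrm{RP}(\theta)$ holds in $V_2$ for every regular $\theta\ge\lambda$.

Now let $\nu\in\{\omega_2,\omega_3\}$, and let $A_0\subseteq[\nu]^\omega$ be stationary in $V_2$. Then $A_0\in V_1$. By Lemma 5(c), the markers $a$ with $a\cap\nu\in A_0$ form a stationary set disjoint from $S$. Apply Case 2 to this set. The dense sets $D_i$ ensure that $Y\cap\nu$ has cofinality $\omega_1$, and $A_0$ reflects to $Y\cap\nu$. So RP holds in $V_2$. WRP at singular cardinals follows by projection.

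GCH and clause (2) hold by Lemmas 5 and 7. By clause (2), $S^*$ reflects to no $\omega$-closed set. So Axiom R and $\mathrm{RP}_{\rm IU}$ fail, by Theorem B.

Finally, lift $S^*$ to $[\aleph_{\omega_2}]^\omega$. Keep only the sets closed under $\xi\mapsto\aleph_\xi$ for $\xi<\omega_2$ and under $\alpha\mapsto\min\{\xi:\alpha<\aleph_\xi\}$. If this stationary set reflects to $X$, then $X$ has the same cofinality as $X\cap\omega_2$, which is $\omega$. So $\mathrm{RP}(\aleph_{\omega_2})$ fails. ∎

## 6. Proof of Theorem C

Assume $\mathrm{WRP}(\omega_3)$, which implies $\mathrm{WRP}(\omega_2)$. Suppose $S\subseteq[\omega_2]^\omega$ is a counterexample to $\mathrm{RP}(\omega_2)$. Intersecting with a club, we may assume that each $s\in S$ has no maximum, that $s\cap\omega_1$ is an ordinal, and that $S$ reflects only to limit ordinals. These ordinals lie in $E$. They form a stationary set, as one sees by applying $\mathrm{WRP}(\omega_2)$ to intersections of $S$ with clubs.

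We use a strongly almost disjoint family in Shelah's sense. Fix pairwise eventually different functions $f_\alpha:\omega_2\to\omega_2$ for $\alpha<\omega_3$, and injections $\pi_\gamma:\gamma\to\omega_2$ for $\gamma<\omega_3$. For $\alpha<\gamma$, choose $b_\gamma(\alpha)<\omega_2$ such that
$$f_\alpha(\xi)\ne f_{\alpha'}(\xi)\quad\text{whenever }\xi\ge b_\gamma(\alpha),\ \alpha'<\gamma\text{ and }\pi_\gamma(\alpha')<\pi_\gamma(\alpha).$$

For $\delta\in E$, fix a cofinal sequence $\langle\delta_m:m<\omega\rangle$ and a filtration $\langle d^\delta_i:i<\omega_1\rangle$ of $\delta$. Put
$$A(\delta,i)=\{\alpha<\omega_3:f_\alpha(\delta_m)\in d^\delta_i\text{ for all }m\}.$$

Fix $h:\omega_3\to\omega_1$ as in Lemma 3. Let $Z$ consist of the $x\in[\omega_3]^\omega$ such that

- $x\cap\omega_2\in S$ and $h(\sup x)=x\cap\omega_1$;
- for some $i,j\in x\cap\omega_1$, the set $x\cap A(\delta(x),i)$ is cofinal in $x$ and has order type at most $j$.

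We show that $Z$ is stationary and does not reflect, contradicting $\mathrm{WRP}(\omega_3)$.

*$Z$ does not reflect.* Suppose it reflects to $X$. Then $S$ reflects to $X\cap\omega_2$, which is therefore some $\delta\in E$. So $\delta(x)=\delta$ for club many $x\in[X]^\omega$. The condition on $h$ implies that $X$ has no countable cofinal subset. By pressing down, one pair $i,j$ works for stationarily many $x\in[X]^\omega$. Then $X\cap A(\delta,i)$ is cofinal in $X$, and hence uncountable. But each of its countable subsets has order type at most $j$, which is impossible.

*$Z$ is stationary.* Fix $F:[\omega_3]^{<\omega}\to\omega_3$. We may assume that every $F$-closed set containing $\gamma$ is closed under $f_\gamma$, $b_\gamma$, $\pi_\gamma$ and $\pi_\gamma^{-1}$.

Let $s\in S$ be a member of one of the fixed filtrations, and let $i,j\in s\cap\omega_1$. In the game $G(s,i,j)$, player I plays $\alpha_n<\omega_3$ and II answers with $\beta_n\in(\alpha_n,\omega_3)$. Player II wins if

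1. $\operatorname{cl}_F(s\cup\{\beta_n:n<\omega\})\cap\omega_2=s$; and
2. for every $n$, we have $\beta_n\in A(\sup s,i)$, and $\pi_{\beta_n}^{-1}[s]\cap A(\sup s,i)$ has order type at most $j$.

There are at most $\omega_2$ such games, and all are closed for II. Suppose I has a winning strategy in each. Take one sequence $\langle\beta_n\rangle$ that is a legal reply to all these strategies. Choose $\delta$ to which $S$ reflects such that $Y=\operatorname{cl}_F(\delta\cup\{\beta_n:n<\omega\})$ satisfies $Y\cap\omega_2=\delta$.

All the values $f_{\beta_n}(\delta_m)$ are below $\delta$. So there is $i$ with $\beta_n\in A(\delta,i)$ for all $n$.

Fix $n$. For $\alpha\in Y\cap\beta_n\cap A(\delta,i)$, choose $m$ with $\delta_m\ge b_{\beta_n}(\alpha)$. The map $\alpha\mapsto(m,f_\alpha(\delta_m))$ is an injection into $\omega\times d^\delta_i$. So each set $Y\cap\beta_n\cap A(\delta,i)$ is countable. Let $j<\omega_1$ bound their order types.

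Since $S$ reflects to $\delta$, some member $s\in S$ of the filtration of $\delta$ is cofinal in $\delta$, contains $i$ and $j$, and satisfies (1). Then $\langle\beta_n\rangle$ wins $G(s,i,j)$ for II, a contradiction.

So II has a winning strategy in some $G(s,i,j)$. Choose $\beta>\omega_2$ of cofinality $\omega$, closed under $F$ and this strategy, with $h(\beta)=s\cap\omega_1$. Let I play cofinally in $\beta$, and put $x=\operatorname{cl}_F(s\cup\{\beta_n:n<\omega\})$. Then $\sup x=\beta$, $x\cap\omega_2=s$, and $x\cap\beta_n=\pi_{\beta_n}^{-1}[s]$ for every $n$. By (2), the set $x\cap A(\sup s,i)$ is cofinal in $x$ and has order type at most $j$. Thus $x$ is an $F$-closed member of $Z$. ∎
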